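\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{hyp}{Hypotheses (CL)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Bmu}{\boldsymbol{\mu}}
\newcommand{\Bnu}{\boldsymbol{\nu}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dsf}{\mathsf{d}}
\newcommand{\W}{W_{\pi,1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
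\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title{Particle Approximation of Structured Continuity Equations\\ by a Single Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet-Weill and Pouradier Duteil proved that solutions of structured continuity equations, whose driving fields are only measurable in the label variable, are limits of nonexchangeable particle systems in the fibred Wasserstein distance. We give a short proof of this theorem under the same hypotheses. The particles are coupled directly with the characteristics of the limit equation, and Gr\"onwall's lemma is applied once. No auxiliary dynamics, superposition principle or compactness criterion is needed. The argument also gives their convergence rates, with a constant that is exponential rather than doubly exponential in the Lipschitz constant of the field. The well-posedness statements on which the theorem rests are proved as well.
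\end{abstract}

{\footnotesize\textbf{MSC2020 Subject Classification:} 35Q49, 49Q22, 93A16}

\tableofcontents

\section{Introduction}

For identical particles with Lipschitz interactions, the meanfield limit has a very short proof, due to Dobrushin \cite{Dob}. One couples two initial measures optimally, lets each of them evolve, and controls the cost of the coupling by Gr\"onwall's lemma. When the agents are distinguishable, each carries a fixed label $\omega$, drawn from a probability space $(\Omega,\pi)$, and the population is described by a measure on $\Omega\times\R^d$ with first marginal $\pi$. The limit dynamics is then the \emph{structured continuity equation}
\begin{equation}\label{eq:CE}
\partial_t\Bmu(t)+\Div_x\big(\vb(t,\Bmu(t))\Bmu(t)\big)=0,\qquad \Bmu(0)=\Bmu^0 .
\end{equation}
Bonnet-Weill and Pouradier Duteil \cite{BP} studied \eqref{eq:CE} for general fields $\vb(t,\Bmu,\omega,x)$ that are measurable in $(t,\omega)$ and locally Lipschitz in $(\Bmu,x)$, where measures are compared in the fibred Wasserstein distance $\W$. Their main convergence result \cite[Theorem 6.3]{BP} states that the solution is the limit, in $\W$ and uniformly in time, of a system of $N=nm$ particles.

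The construction of this system uses two partitions of $\Omega$, one into $n$ coarse cells and a refinement into $N$ fine cells. A particle is \emph{driven} by the average of $\vb$ over its fine cell, but in the empirical measure $\Bmu^{n,m}$ it is \emph{counted} over the whole of its coarse cell. Particles in the same fibre thus follow different fields. For this reason $\Bmu^{n,m}$ does not solve \eqref{eq:CE}, and Dobrushin's stability estimate does not apply as it stands.

\paragraph*{Objectives and bibliographical positioning.}
In \cite{BP}, this obstacle is overcome by introducing an auxiliary particle system and an auxiliary continuity equation, which splits the error into three terms, each with its own Gr\"onwall argument. The stability estimate behind two of them is derived from a fibred superposition principle. The discretisation error of $\vb$ is controlled uniformly over a compact set of measures, obtained from a compactness criterion in fibred Wasserstein spaces.

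Our aim is to show that all of this can be bypassed, because a coupling argument does not need the empirical measure to solve any equation. Draw a label $\omega$, then one of the $m$ particles of its coarse cell, and then a label $\theta$ in the fine cell of that particle. However the particle was coupled with the initial datum, $\theta$ is just an independent draw from the coarse cell of $\omega$. The mismatch between the two labels therefore costs at most the mean oscillation over the coarse cells of one fixed function, namely the field $b(\omega):=\vb(\cdot,\Bmu(\cdot),\omega,\cdot)$ frozen along the limit solution. This gives the deterministic inequality
\begin{equation}\label{eq:intro}
\sup_{t\in[0,T]}\W(\Bmu^{n,m}(t),\Bmu(t))\le e^{2\|L\|_1}\Big(\W(\Bmu^{n,m}(0),\Bmu^0)+\osc_n(b)\Big),
\end{equation}
where $L$ is the Lipschitz constant of the field. The right-hand side vanishes in the limit by Lusin's theorem and the law of large numbers.

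The ingredients are classical. The coupling is Dobrushin's, and comparing particles with the characteristics of the frozen field is the method of McKean and Sznitman \cite{Szn}. Blocks of $m$ particles attached to $n$ cells of labels appear in the work of Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KM} on the Kuramoto model. Lusin's theorem is a familiar way of handling measurable graphons, see e.g.\ \cite{BCW}. What we add is the choice of coupling just described, which treats both partitions at once.

Among related results, Paul and Tr\'elat \cite{PT} and Chaintron and Diez \cite{CD} obtain nonexchangeable meanfield limits from direct Lipschitz estimates, under continuity assumptions in the label. The recent works \cite{ACD,CP} use fibred distances for specific graph-based interactions. We know of no proof of the theorem in its full generality other than that of \cite{BP}.

\paragraph*{Overview of contributions.}
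Section \ref{sec:prelim} gathers the hypotheses and the textbook results that we use. No result of \cite{BP} is among them.
\begin{enumerate}[wide,labelindent=0pt]
\item[$\diamond$] In Section \ref{sec:WP}, we prove that \eqref{eq:CE} is well-posed and represented by a flow, which recovers \cite[Theorem 5.4]{BP}. A reader who takes the flow for granted may go straight to the next section.
\item[$\diamond$] In Section \ref{sec:particles}, we prove \eqref{eq:intro} and deduce the particle approximation theorem, together with the rates of \cite[Corollary 6.15]{BP}.
\end{enumerate}
Two standard estimates are proved in the appendices. The topological and Peano-type results of \cite{BP} play no part here, and we do not revisit them.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Fibred measures.}
Throughout, $\Omega$ is a Polish space, $\pi\in\Pcal(\Omega)$ and $T>0$. We write $B_R$ for the closed ball of radius $R$ about the origin in $\R^d$, $\|\cdot\|_1$ for the norm of $L^1([0,T])$, and $\fint_A:=\pi(A)^{-1}\int_A$. The set $\Pcal_\pi(\Omega\times B_R)$ consists of the probability measures on $\Omega\times B_R$ with first marginal $\pi$. Likewise, $\Pcal_{\pi,1}(\Omega\times\R^d)$ consists of those on $\Omega\times\R^d$ with first marginal $\pi$ and $\Mcal(\Bmu):=\int|x|\dd\Bmu<+\infty$. Such a measure disintegrates into a Borel family of fibres $(\mu_\omega)_{\omega\in\Omega}$, and one sets
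\[
\W(\Bmu,\Bnu):=\int_\Omega W_1(\mu_\omega,\nu_\omega)\dd\pi(\omega).
\]
Here $W_1(\mu,\nu)$ is the least value of $\int|x-y|\dd\gamma$ over the couplings $\gamma$ of $\mu$ and $\nu$. By Kantorovich--Rubinstein duality, it is also the supremum of $\int f\dd(\mu-\nu)$ over $1$-Lipschitz functions $f$. The space $(\Pcal_\pi(\Omega\times B_R),\W)$ is separable, being the $L^1$ space of maps from $\Omega$ into the compact metric space $(\Pcal(B_R),W_1)$.

\paragraph*{Two classical results.}
The first is the measurable selection of optimal plans \cite[Corollary 5.22]{Vil}.

\begin{thm}[Selection of optimal plans]\label{thm:selection}
Let $X,Y$ be Polish spaces, let $c:X\times Y\to\R_+$ be continuous and bounded, and let $\omega\mapsto(\mu_\omega,\nu_\omega)\in\Pcal(X)\times\Pcal(Y)$ be measurable. Then there is a measurable map $\omega\mapsto\gamma_\omega$ such that $\gamma_\omega$ is a $c$-optimal coupling of $\mu_\omega$ and $\nu_\omega$ for each $\omega$.
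\end{thm}

The second is the method of characteristics for linear equations in $\R^d$ \cite[Lemma 8.1.2 and Proposition 8.1.8]{AGS}. It serves only to prove uniqueness for \eqref{eq:CE}.

\begin{thm}[Linear continuity equations]\label{thm:linear}
Let $c:[0,T]\times\R^d\to\R^d$ be Borel, with $\int_0^T(\sup|c(t)|+\Lip(c(t)))\dd t<+\infty$, and let $(\Psi_t)$ be its flow. Suppose that $\nu^0\in\Pcal(\R^d)$ and a Borel curve $\nu:[0,T]\to\Pcal(\R^d)$ satisfy
\begin{equation}\label{eq:linear}
\int\varphi(0,x)\dd\nu^0+\int_0^T\!\!\int\big(\partial_t\varphi+\langle\nabla_x\varphi,c\rangle\big)\dd\nu(t)\dd t=0
\end{equation}
for all $\varphi\in C^1_c([0,T)\times\R^d)$. Then $\nu(t)=(\Psi_t)_\sharp\nu^0$ for almost every $t$.
\end{thm}

\paragraph*{Hypotheses and notion of solution.}
The following assumptions on $\vb:[0,T]\times\Pcal_{\pi,1}(\Omega\times\R^d)\times\Omega\times\R^d\to\R^d$ are those of \cite{BP}. ``Almost every $(t,\omega)$'' refers to $\mathrm{d}t\otimes\pi$.

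\begin{hyp}\hfill
\begin{enumerate}[label=$(\roman*)$]
\item For each $(\Bmu,x)$, the map $(t,\omega)\mapsto\vb(t,\Bmu,\omega,x)$ is $\mathrm{d}t\otimes\pi$-measurable.
\item There is $a\in L^1([0,T],\R_+)$ such that, for each $\Bmu$, almost every $(t,\omega)$ and all $x$,
\[
|\vb(t,\Bmu,\omega,x)|\le a(t)\big(1+|x|+\Mcal(\Bmu)\big).
\]
\item For each $R>0$ there is $L_R\in L^1([0,T],\R_+)$ such that, for almost every $(t,\omega)$, all $\Bmu,\Bnu\in\Pcal_\pi(\Omega\times B_R)$ and all $x,y\in B_R$,
\[
|\vb(t,\Bmu,\omega,x)-\vb(t,\Bnu,\omega,y)|\le L_R(t)\big(\W(\Bmu,\Bnu)+|x-y|\big).
\]
\end{enumerate}
\end{hyp}

For the rest of the paper we assume (CL), fix $r>0$ and $\Bmu^0\in\Pcal_\pi(\Omega\times B_r)$, and put
\[
R:=(r+\|a\|_1)e^{2\|a\|_1},\qquad L:=L_R .
\]
Apply $(i)$ and $(ii)$ on a countable dense set of pairs $(\Bmu,x)$, and use $(iii)$. After setting $\vb=0$ on one negligible set of pairs $(t,\omega)$, which changes none of the equations, we may then assume the following for every $R'\in\mathbb{N}\cup\{R\}$: on $[0,T]\times\Pcal_\pi(\Omega\times B_{R'})\times\Omega\times B_{R'}$, the field $\vb$ is Borel and the bounds $(ii)$ and $(iii)$ hold everywhere.

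\begin{Def}[Solutions]\label{def:sol}
A solution of \eqref{eq:CE} is a $\W$-continuous curve $\Bnu:[0,T]\to\Pcal_{\pi,1}(\Omega\times\R^d)$ with $\Bnu(0)=\Bmu^0$, whose field $c(t,\omega,x):=\vb(t,\Bnu(t),\omega,x)$ is measurable, obeys the bound $(ii)$ for almost every $(t,\omega)$, and satisfies
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\Omega\times\R^d}\big(\partial_t\phi+\langle\nabla_x\phi,c\rangle\big)\dd\Bnu(t)\dd t=0 .
\end{equation}
The test functions $\phi(t,\omega,x)$ are bounded and continuous. In $(t,x)$, they are $C^1$ with bounded derivatives and compact support in $(0,T)\times\R^d$, uniformly in $\omega$.
\end{Def}

The measurability and growth of $c$ are automatic when the curve has bounded support in $x$. For other curves, they only spell out that the equation makes sense and that $(ii)$ holds along the curve, as is implicit in \cite{BP}. By a cut-off in time and the continuity of $\Bnu(\cdot)$, \eqref{eq:weak} implies
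\begin{equation}\label{eq:weak2}
\int\xi\,\varphi(t)\dd\Bnu(t)-\int\xi\,\varphi(0)\dd\Bmu^0=\int_0^t\!\!\int\xi\,\big(\partial_s\varphi+\langle\nabla_x\varphi,c\rangle\big)\dd\Bnu(s)\dd s
\end{equation}
for all $t\in[0,T]$, $\xi\in C^0_b(\Omega)$ and $\varphi\in C^1_c([0,T]\times\R^d)$.

\section{Well-posedness in the Cauchy--Lipschitz framework}\label{sec:WP}

In this section, we construct the solution by Picard iteration on its characteristics, as in \cite{BP,CD}, and obtain uniqueness by applying Theorem \ref{thm:linear} in each fibre.

\begin{thm}[Existence, uniqueness and flow representation]\label{thm:WP}
Equation \eqref{eq:CE} has a unique solution $\Bmu(\cdot)$. It is absolutely continuous with values in $\Pcal_\pi(\Omega\times B_R)$, and its fibres are $\mu_\omega(t)=(\Phi^\omega_t)_\sharp\mu^0_\omega$. Here $\Phi^\omega_t(x)\in B_R$ is Borel in $(t,\omega,x)\in[0,T]\times\Omega\times B_r$, continuous in $(t,x)$, and solves
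\begin{equation}\label{eq:flow}
\Phi^\omega_t(x)=x+\int_0^t\vb\big(s,\Bmu(s),\omega,\Phi^\omega_s(x)\big)\dd s .
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1 -- Existence.}
For a bounded Borel map $X:\Omega\times B_r\to\R^d$, let $\Bmu[X]$ be the measure with fibres $X(\omega,\cdot)_\sharp\mu^0_\omega$. Then
\begin{equation}\label{eq:lift}
\Mcal(\Bmu[X])\le\|X\|_\infty,\qquad \W(\Bmu[X],\Bmu[Y])\le\int|X-Y|\dd\Bmu^0\le\|X-Y\|_\infty .
\end{equation}
Let $\rho$ solve $\rho'=a(1+2\rho)$ with $\rho(0)=r$, so that $\rho\le re^{2\|a\|_1}+\frac12(e^{2\|a\|_1}-1)\le R$. Let $\Xcal$ be the set of Borel maps $X_t(\omega,x)$ that are continuous in $(t,x)$ and satisfy $\|X_t\|_\infty\le\rho(t)$. It is complete for the uniform norm. Define
\[
(\Lambda X)_t(\omega,x):=x+\int_0^t\vb\big(s,\Bmu[X_s],\omega,X_s(\omega,x)\big)\dd s .
\]
The integrand is Borel, since $s\mapsto\Bmu[X_s]$ is continuous by \eqref{eq:lift}. From $(ii)$, $(iii)$ and \eqref{eq:lift},
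\begin{equation}\label{eq:picard}
\|(\Lambda X)_t\|_\infty\le r+\int_0^ta(1+2\rho)\dd s=\rho(t),\qquad
\|(\Lambda X)_t-(\Lambda Y)_t\|_\infty\le2\int_0^tL(s)\|X_s-Y_s\|_\infty\dd s .
\end{equation}
Thus $\Lambda$ maps $\Xcal$ into itself, and $\Lambda^j$ has Lipschitz constant at most $(2\|L\|_1)^j/j!$. Let $\Phi$ be its fixed point, and set $\Bmu(t):=\Bmu[\Phi_t]$. Then \eqref{eq:flow} holds, and $\W(\Bmu(s),\Bmu(t))\le(1+2R)\int_s^ta$ for $s\le t$. To get \eqref{eq:weak}, integrate the derivative of $t\mapsto\phi(t,\omega,\Phi_t^\omega(x))$ against $\mathrm{d}t\otimes\Bmu^0$.

\smallskip\noindent\textbf{Step 2 -- Uniqueness.}
Let $\Bnu(\cdot)$ be a solution, with field $c$. By the support bound of Appendix \ref{app:support}, it takes values in $\Pcal_\pi(\Omega\times B_{R'})$ for some integer $R'\ge R$. We may therefore compose $c(t,\omega,\cdot)$ with the projection onto $B_{R'}$ without affecting \eqref{eq:weak2}. Each $c(\cdot,\omega,\cdot)$ then meets the assumptions of Theorem \ref{thm:linear}, and we call $\Psi^\omega$ its flow.

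Disintegrating $\mathrm{d}t\otimes\Bnu(t)$ over $\mathrm{d}t\otimes\pi$ gives jointly Borel fibres $\nu_\omega(t)$. For $\varphi\in C^1_c([0,T)\times\R^d)$, let $G_\varphi(\omega)$ be the left-hand side of \eqref{eq:linear} written for $\mu^0_\omega$, $\nu_\omega(\cdot)$ and $c(\cdot,\omega,\cdot)$. Identity \eqref{eq:weak2} at $t=T$ says that $\int\xi\,G_\varphi\dd\pi=0$ for all $\xi\in C^0_b(\Omega)$, so $G_\varphi=0$ almost everywhere. By using a countable $C^1$-dense set of functions $\varphi$, we can take the exceptional set independent of $\varphi$. Theorem \ref{thm:linear} now gives $\nu_\omega(t)=(\Psi_t^\omega)_\sharp\mu_\omega^0$ for almost every $\omega$ and almost every $t$.

Put $w(t):=\W(\Bnu(t),\Bmu(t))$. For such $\omega$ and $t$, Hypothesis $(iii)$ and Gr\"onwall's lemma yield
\[
W_1(\nu_\omega(t),\mu_\omega(t))\le\sup_{x\in B_r}|\Psi^\omega_t(x)-\Phi^\omega_t(x)|\le e^{\|L_{R'}\|_1}\int_0^tL_{R'}(s)w(s)\dd s .
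\]
Integrating in $\omega$, we find that $w(t)$ obeys the same bound for almost every $t$. As $w$ is continuous, Gr\"onwall's lemma shows that $w\equiv0$.
\end{proof}

\section{Particle approximation}\label{sec:particles}

We now assume that $\pi$ is nonatomic, and recall the particle system of \cite{BP}. Fix any Borel isomorphism $\psi$ between full-measure subsets of $\Omega$ and $[0,1]$ that sends $\pi$ to the Lebesgue measure (one exists by \cite[Chapter 15]{Roy}), and set $\Omega_i^N:=\psi^{-1}([\frac{i-1}N,\frac iN))$. Let $N=nm$ and $J_k:=\{(k-1)m+1,\dots,km\}$. The coarse cell $\Omega_k^n$ is the disjoint union of the fine cells $\Omega_i^N$ with $i\in J_k$, and these all have the same measure. Hence
\begin{equation}\label{eq:cells}
\frac1m\sum_{i\in J_k}\fint_{\Omega_i^N}g\dd\pi=\fint_{\Omega_k^n}g\dd\pi\qquad\text{for all }g\in L^1(\pi).
\end{equation}
Given $x_1^0,\dots,x_N^0\in B_r$, the particles and their empirical measure are defined by
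\begin{equation}\label{eq:particles}
x_i(t)=x_i^0+\int_0^t\fint_{\Omega_i^N}\vb\big(s,\Bmu^{n,m}(s),\theta,x_i(s)\big)\dd\pi(\theta)\dd s,\qquad
\Bmu^{n,m}(t):=\sum_{k=1}^n\pi_{\llcorner\Omega_k^n}\times\frac1m\sum_{i\in J_k}\delta_{x_i(t)} .
\end{equation}

This system is solved by the iteration in Step 1 above, with the index $i$ in place of $(\omega,x)$. Indeed, averaging in $\theta$ preserves $(ii)$ and $(iii)$, and the empirical measure satisfies the uniform-norm bounds in \eqref{eq:lift}, so \eqref{eq:picard} is unchanged. The particles thus stay in $B_R$, and $\Bmu^{n,m}(\cdot)$ is absolutely continuous. The second estimate in \eqref{eq:picard}, written for a larger radius, gives uniqueness. The iterates are continuous in $(x_i^0)$ and converge uniformly, so the solution is continuous in $(x_i^0)$ too.

To state the result, we define the \emph{mean oscillation} of a Borel map $f$ from $\Omega$ into a Polish space $(Y,\dsf)$ by
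\[
\osc_n(f):=\sum_{k=1}^n\int_{\Omega_k^n}\fint_{\Omega_k^n}\dsf\big(f(\omega),f(\theta)\big)\dd\pi(\theta)\dd\pi(\omega).
\]
We apply it to two maps. The first is $\mu^0:\omega\mapsto\mu^0_\omega\in(\Pcal(B_r),W_1)$, and the second is the frozen field
\[
b:\Omega\to\Ycal:=L^1\big([0,T],C^0(B_R,\R^d)\big),\qquad b(\omega)(t,x):=\vb(t,\Bmu(t),\omega,x).
\]
The map $b$ is bounded by $(1+2R)\|a\|_1$. It is Borel because $\Ycal$ is separable and $\omega\mapsto\|b(\omega)-g\|_\Ycal$ is Borel for each $g\in\Ycal$, by Fubini's theorem. Finally, we set
\[
\eta_1(m):=m^{-1/2},\qquad\eta_2(m):=m^{-1/2}\ln(1+m),\qquad\eta_d(m):=m^{-1/d}\quad\text{for }d\ge3 .
\]

\begin{thm}[Particle approximation]\label{thm:main}
Assume that \textnormal{(CL)} holds, that $\pi$ is nonatomic and that $\Bmu^0\in\Pcal_\pi(\Omega\times B_r)$. Let the $x_i^0$ be independent, with law $\bar\mu_k:=\fint_{\Omega_k^n}\mu_\theta^0\dd\pi(\theta)$ for $i\in J_k$. Then, for a constant $C_d$ depending only on $d$,
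\begin{equation}\label{eq:main}
\E\Big[\sup_{t\in[0,T]}\W(\Bmu^{n,m}(t),\Bmu(t))\Big]\le e^{2\|L\|_1}\Big(\osc_n(b)+\osc_n(\mu^0)+rC_d\,\eta_d(m)\Big),
\end{equation}
and the right-hand side tends to $0$ as $m,n\to+\infty$.
\end{thm}

\subsection{Oscillations and initial data}

We start with two lemmas that do not involve the dynamics.

\begin{lem}[Vanishing of the oscillation]\label{lem:osc}
If $f:\Omega\to Y$ is Borel and bounded, then $\osc_n(f)\to0$.
\end{lem}

\begin{proof}
Through $\psi$, we may suppose that $\Omega=[0,1]$ with the Lebesgue measure. Choose a coarse cell uniformly at random, and draw $\omega,\theta$ independently in it. Then $\osc_n(f)$ is the mean of $\dsf(f(\omega),f(\theta))$, both points are uniform on $[0,1]$, and $|\omega-\theta|\le1/n$. Given $\varepsilon>0$, Lusin's theorem provides a compact set $K$ of measure at least $1-\varepsilon$ on which $f$ is continuous. If $\delta_K$ is the modulus of continuity of $f|_K$, then
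\[
\osc_n(f)\le\delta_K(1/n)+2\varepsilon\diam f(\Omega).
\]
Let $n\to+\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{lem}[Initial error]\label{lem:init}
For the initial data of Theorem \ref{thm:main},
\[
\E\big[\W(\Bmu^{n,m}(0),\Bmu^0)\big]\le\osc_n(\mu^0)+rC_d\,\eta_d(m).
\]
\end{lem}

\begin{proof}
Let $\hat\mu_k:=\frac1m\sum_{i\in J_k}\delta_{x_i^0}$. The dual formula shows that $W_1$ is convex in each argument, so for $\omega\in\Omega_k^n$,
\[
W_1(\mu^0_\omega,\hat\mu_k)\le W_1(\mu^0_\omega,\bar\mu_k)+W_1(\bar\mu_k,\hat\mu_k)\le\fint_{\Omega_k^n}W_1(\mu_\omega^0,\mu_\theta^0)\dd\pi(\theta)+W_1(\bar\mu_k,\hat\mu_k).
\]
The last term has expectation at most $rC_d\,\eta_d(m)$, by the sampling bound of Appendix \ref{app:sampling}. It remains to integrate in $\omega$.
\end{proof}

\subsection{Coupling the particles with the characteristics}

The next proposition is the only estimate on the dynamics that the convergence proof needs.

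\begin{prop}[Deterministic error estimate]\label{prop:coupling}
For all $x_1^0,\dots,x_N^0\in B_r$ and all $t\in[0,T]$,
\[
\W(\Bmu^{n,m}(t),\Bmu(t))\le e^{2\|L\|_1}\Big(\W(\Bmu^{n,m}(0),\Bmu^0)+\osc_n(b)\Big).
\]
\end{prop}

\begin{proof}
For $\omega\in\Omega_k^n$, let $\gamma_\omega\in\Pcal(B_r\times J_k)$ be a coupling of $\mu_\omega^0$ with the uniform law on $J_k$ that is optimal for the cost $|x-x_i^0|$. By Theorem \ref{thm:selection}, we can choose it measurably in $\omega$. Set
\[
D(t):=\int_\Omega\int|\Phi_t^\omega(x)-x_i(t)|\dd\gamma_\omega(x,i)\dd\pi(\omega).
\]
The image of $\gamma_\omega$ under $(x,i)\mapsto(\Phi^\omega_t(x),x_i(t))$ couples the fibres of $\Bmu(t)$ and $\Bmu^{n,m}(t)$ at $\omega$, and it does so optimally at $t=0$. Therefore
\begin{equation}\label{eq:D}
\W(\Bmu^{n,m}(t),\Bmu(t))\le D(t),\qquad\text{with equality at }t=0 .
\end{equation}

Fix $(\omega,x,i)$ and write $y(s):=\Phi_s^\omega(x)$. For any label $\theta$, we first change the label and then apply $(iii)$ and \eqref{eq:D}:
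\begin{multline*}
\big|\vb(s,\Bmu(s),\omega,y(s))-\vb(s,\Bmu^{n,m}(s),\theta,x_i(s))\big|\\
\le\|b(\omega)(s)-b(\theta)(s)\|_{C^0(B_R)}+L(s)\big(D(s)+|y(s)-x_i(s)|\big).
\end{multline*}
Average over $\theta\in\Omega_i^N$ and integrate over $s\in[0,t]$. By \eqref{eq:flow} and \eqref{eq:particles},
\[
|y(t)-x_i(t)|\le|x-x_i^0|+\fint_{\Omega_i^N}\|b(\omega)-b(\theta)\|_\Ycal\dd\pi(\theta)+\int_0^tL(s)\big(D(s)+|y(s)-x_i(s)|\big)\dd s .
\]
Now integrate against $\mathrm{d}\gamma_\omega(x,i)\dd\pi(\omega)$. The middle term does not depend on $x$, and $i$ is uniform on $J_k$ under $\gamma_\omega$. By \eqref{eq:cells}, this term thus integrates to exactly $\osc_n(b)$. We obtain
\[
D(t)\le D(0)+\osc_n(b)+2\int_0^tL(s)D(s)\dd s ,
\]
and conclude by Gr\"onwall's lemma and \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Proposition \ref{prop:coupling}, take the supremum in $t$ and then the expectation. Lemma \ref{lem:init} gives \eqref{eq:main}. Both oscillations tend to $0$ as $n\to+\infty$ by Lemma \ref{lem:osc} and do not depend on $m$, while $\eta_d(m)\to0$ as $m\to+\infty$ and does not depend on $n$.
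\end{proof}

\subsection{Rates of convergence}

Any bound on the two oscillations turns \eqref{eq:main} into a rate. We treat the case considered in \cite[Section 6.4]{BP}, by the same elementary argument. For $f:[0,1]\to Y$, let $\Var(f)$ be the supremum of $\sum_j\dsf(f(\omega_j),f(\omega_{j+1}))$ over finite increasing sequences in $[0,1]$.

\begin{cor}[Data of bounded variation]\label{cor:rate}
In the setting of Theorem \ref{thm:main}, suppose that $\Omega=[0,1]$, that $\pi$ has full support and that $\psi$ is its distribution function. Suppose also that $b$ and $\mu^0$ have versions of bounded variation. Then, for $m=n^{\max\{2,d\}}$,
\[
\E\Big[\sup_{t\in[0,T]}\W(\Bmu^{n,m}(t),\Bmu(t))\Big]\le e^{2\|L\|_1}\Big(\Var(b)+\Var(\mu^0)+rC_d\,\ell_N\Big)N^{-1/\max\{3,d+1\}},
\]
where $\ell_N:=\ln(1+N^{2/3})$ if $d=2$, and $\ell_N:=1$ otherwise.
\end{cor}

\begin{proof}
The cells are disjoint intervals of mass $1/n$, so $\osc_n(f)\le\frac1n\sum_k\diam f(\Omega_k^n)\le\Var(f)/n$. Moreover $\eta_d(m)=\ell_N/n$ and $n=N^{1/\max\{3,d+1\}}$. Insert these in \eqref{eq:main}.
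\end{proof}

\begin{rmk}[Comparison with the earlier estimate]
In \cite[Corollary 6.15]{BP}, the variation of $\vb$ in $\omega$ is measured uniformly over a compact set of measures containing the curve $\Bmu(\cdot)$. That quantity dominates $\Var(b)$. The prefactor there is $\exp((1+C_T+2C_T^2)\|L\|_1)$ with $C_T=e^{\|L\|_1}$, which exceeds $e^{2\|L\|_1}$. Corollary \ref{cor:rate} therefore contains that result.
\end{rmk}

\appendix
\section{Boundedness of the support}\label{app:support}

We show that every solution $\Bnu(\cdot)$ of \eqref{eq:CE} has uniformly bounded support in $x$. Its field satisfies $|c|\le A(t)(1+|x|)$, where $A:=a\,(1+\max_t\Mcal(\Bnu(t)))$ is integrable. The function $h(x):=\frac12\ln(1+|x|^2)$ then obeys $|\langle\nabla h,c\rangle|\le2A$. Let $h_r:=\max_{B_r}h$, and take a nonincreasing $\chi\in C^1(\R,[0,1])$ equal to $1$ on $(-\infty,h_r]$ and to $0$ on $[h_r+1,+\infty)$. For continuous functions $A_j\to A$ in $L^1$, the test functions $\varphi_j(t,x):=\chi\big(h(x)-2\int_0^tA_j\big)$ satisfy
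\[
\partial_t\varphi_j+\langle\nabla_x\varphi_j,c\rangle\ge-2\|\chi'\|_\infty|A-A_j| .
\]
Use \eqref{eq:weak2} with $\xi=1$ and let $j\to+\infty$. This gives $\int\chi\big(h(x)-2\int_0^tA\big)\dd\Bnu(t)\ge1$. Hence $\Bnu(t)$ is concentrated on $\Omega\times\{h\le h_r+1+2\|A\|_1\}$ for all $t$.

\section{The sampling bound}\label{app:sampling}

Let $\hat\mu$ be the empirical measure of $m$ independent points with law $\mu\in\Pcal(B_r)$. We prove that $\E[W_1(\hat\mu,\mu)]\le rC_d\,\eta_d(m)$, by the classical multiscale argument that goes back to Dudley \cite{Dud}, see also \cite{FG}.

Let $\mathcal{Q}_j$ be the partition of $[-r,r]^d$ into $2^{jd}$ dyadic cubes. For a $1$-Lipschitz function $f$, let $f_j$ be equal on each $Q\in\mathcal{Q}_j$ to the value of $f$ at the centre of $Q$. Then $f_0$ is constant, and both $|f-f_j|$ and $|f_j-f_{j-1}|$ are at most $r\sqrt d\,2^{-j}$. Telescoping up to any level $J\ge0$, we get from the dual formula that
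\[
W_1(\hat\mu,\mu)\le r\sqrt d\,\Big(2^{1-J}+\sum_{j=1}^J2^{-j}\sum_{Q\in\mathcal{Q}_j}|\hat\mu(Q)-\mu(Q)|\Big).
\]
Since $\E|\hat\mu(Q)-\mu(Q)|\le(\mu(Q)/m)^{1/2}$, the Cauchy--Schwarz inequality gives
\[
\E[W_1(\hat\mu,\mu)]\le r\sqrt d\,\Big(2^{1-J}+m^{-1/2}\sum_{j=1}^J2^{j(d/2-1)}\Big).
\]
Take $J:=\lceil\log_2(m)/\max\{2,d\}\rceil$, so that $2^{-J}\le m^{-1/\max\{2,d\}}$. The last sum is bounded if $d=1$, equals $J$ if $d=2$, and is at most a dimensional constant times $m^{1/2-1/d}$ if $d\ge3$. This proves the claim.

\end{document}
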